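\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bF}{\mathbf F}
\newcommand{\tp}{{}^t\!}
\newcommand{\ep}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\title[Permanents and hafnians with repeated rows]
{The complexity of permanents and hafnians with repeated rows
and its application to boson sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
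We study the cost of permanents and hafnians in terms of the number of
distinct rows. Up to polynomial factors, a loop hafnian with $m$ distinct
indices can be computed in time $2^m$, and a permanent with $k$ distinct
rows and $l$ distinct columns in time $\binom{k+l}{k}$. We prove that an
exponential improvement of either bound would solve CNF satisfiability with
$\nu$ variables and almost $\nu^2$ clauses in time $(2-\ep)^\nu$.
We apply these results to linear optics. In particular, boson sampling
with $N$ photons in $O(\log N)$ modes can be simulated exactly in
polynomial time.
\end{abstract}
\maketitle

\section{Introduction}
For a symmetric $m\times m$ matrix $A$ and a vector $\gamma$, we define
$H(n;A,\gamma)$ by
\begin{equation}\label{eq:gen}
\exp\Bigl(\frac12\,\tp zAz+\tp\gamma z\Bigr)
=\sum_{n\in\N^m}H(n;A,\gamma)\frac{z^n}{n!}.
\end{equation}
It is the loop hafnian in which the index $i$ is repeated $n_i$ times.
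For a $k\times l$ matrix $Y$, let $Y_{a,b}$ be the square matrix made of
$a_i$ copies of the $i$-th row and $b_j$ copies of the $j$-th column.
We write $N$ for the order $|n|$ or $|a|=|b|$. Up to normalization,
$H(n;A,\gamma)$ and $\per Y_{a,b}$ are the amplitudes of Gaussian boson
sampling and of boson sampling with Fock inputs \cite{AA}. Here $N$ counts
photons, and $m,k,l$ count modes. The subject of this paper is how their
complexity depends on the number of modes.

We show that they can be computed in time
$$
O^*\Bigl(\prod_{i=1}^m\min\bigl(2,\sqrt{n_i+1}\,\bigr)\Bigr)\le O^*(2^m)
\quad\text{and}\quad O^*\Bigl(\binom{k+l}{k}\Bigr),
$$
respectively (Theorems \ref{th:upper} and \ref{th:hybrid}). The symbol $O^*$
hides a polynomial in the dimensions, in $N$, and in the bit length of the
entries. Our main results (Theorems \ref{th:haf} and \ref{th:per}) say that
the exponential rates of $2^m$ and, for every fixed ratio $k:l$, of
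$\binom{k+l}k$ are optimal under the following hypothesis.
\begin{itemize}
\item[(H)] For no $\ep>0$ can the satisfiability of CNF formulas with $\nu$
variables and at most $\nu^2/\log^8\nu$ clauses, of arbitrary width, be
decided in time $O(2^{(1-\ep)\nu})$.
\end{itemize}
The upper bounds come from contiguity relations. For the lower bound on
permanents, we have to store almost $2r$ bits in $r$ rows and $r$ columns.
We store them as a vertex of a hyperplane arrangement, which we reach by the
monodromy of a hypergeometric integral (Theorem \ref{th:measure}).

In the last section, we turn to linear optics. We give exact samplers with
the above running times (Theorem \ref{th:sampling}). We also show that, under
(H), the optimal bases for the output probabilities of $m$ modes are $2$ for
pure Gaussian states and $4$ for Fock inputs (Theorem \ref{th:optics}).
The lower bounds concern exact probabilities; we prove none for sampling.

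Repeated rows have been exploited in several ways. Kan's formula \cite{Kan}
for $H$ has about $\prod(n_i+1)$ terms. The sieve of Bulmer et al.\ \cite{Bu}
has at least $\prod\sqrt{n_i+1}$ terms, and is used in current simulators
\cite{Se}. The methods for permanents in \cite{Sh,CC,KVY} need about
$\prod(b_j+1)$ steps. For evenly spread photons, all these bounds are
$(1+N/m)^{\Theta(m)}$, where $m$ is the number of modes. The recent algorithms
\cite{Cu,HC} are faster than ours when there are no repetitions, but they are
exponential in $N$.

Recurrences have been studied separately. Aomoto \cite{Ao} treats the
difference equations of Gaussian integrals of powers of linear forms. Ekhad
and Zeilberger \cite{EZ} compute recurrences for $H$ when $m\le3$ and leave
larger $m$ as a challenge; Proposition \ref{prop:cont} gives them in matrix
form for every $m$. Goto and Matsumoto \cite{GM} evaluate
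$\per Y_{a,b}/(a!\,b!)$, the normalizing constant of contingency tables, by
contiguity relations of size $\rho=\binom{k+l-2}{k-1}$; see also \cite{Ca}.
The analysis in \cite{TGKT} charges $O(\rho^2)$ operations for each step.
However, the matrices in \cite{GM} have sparse factors, so our upper bound
for permanents is implicit there when no minor of $Y$ vanishes. Recurrences
combined with a deformation also appear in \cite{Ha}.

We know of no earlier lower bound that matches these rates. Huang, Newman and
Szegedy \cite{HNS} derive one for qubit circuits from satisfiability. For boson
sampling, Dalzell et al.\ \cite{DHKL} assume the exponential hardness of the
permanent itself, and Morimae and Tamaki \cite{MT} note that its relation to
hypotheses on Boolean formulas is unclear. We do not assume the strong
exponential time hypothesis for bounded width, since subexponential algorithms
for \#3-SAT were reported in 2026 (see the references in \cite{Cu}). To our
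knowledge, they do not affect (H), which allows almost quadratically many
clauses.

\section{Preliminaries}\label{sec:pre}
We put $\N=\Z_{\ge0}$ and use multi-index notation. The coefficient of $z^n$ in
$f$ is $[z^n]f$, the $i$-th unit vector is $e_i$, and $e_S=\sum_{i\in S}e_i$.
Unless otherwise stated, inputs have entries in $\Q(\sqrt{-1})$, algorithms are
deterministic, and time is counted in bit operations on a random access machine.

We often use \emph{interpolation}. If a polynomial in a bounded number of
variables has degree at most $d$, then each of its coefficients is a linear
combination of its values on a grid of side $d+1$, and this combination can be
found in polynomial time.

Let $E_{A,\gamma}$ be the linear functional on $\C[\xi_1,\dots,\xi_m]$ with
$E_{A,\gamma}(\xi^n)=H(n;A,\gamma)$. For real $\gamma$ and positive definite $A$,
it is the expectation under the normal law with mean $\gamma$ and covariance $A$.
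The next identities are read off from (\ref{eq:gen}).

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item $H(n;A,\gamma)$ does not change when the indices with $n_i=0$ are deleted.
\item If the linear forms $\ell_j(\xi)$ are the entries of $B\xi$, then
$E_{A,0}(\prod_j\ell_j^{n_j})=H(n;BA\,\tp B,0)$.
\item With $\widehat Y=\begin{pmatrix}0&Y\\ \tp\, Y&0\end{pmatrix}$, we have
$$
\per Y_{a,b}=b!\,[y^b]\prod_{i=1}^k\Bigl(\sum_{j=1}^lY_{ij}y_j\Bigr)^{a_i}
=H((a,b);\widehat Y,0).
$$
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:quad}
Let $q=\frac12\,\tp\xi W\xi$ with $W$ symmetric. In time polynomial in $j$, $|n|$
and the input length, the computation of $E_{A,\gamma}(q^j\xi^n)$ reduces to that
of numbers $H(n;A',\gamma')$ with the same $n$.
\end{lemma}
\begin{proof}
Put $A(u)=(I-uAW)^{-1}A$ and $\gamma(u)=(I-uAW)^{-1}\gamma$. As power series in $u$,
$$
E_{A,\gamma}(e^{uq}\xi^n)=
\frac{\exp\bigl(\frac u2\,\tp\gamma W\gamma(u)\bigr)}{\det(I-uAW)^{1/2}}\,
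H(n;A(u),\gamma(u)).
$$
For real data with $A$ positive definite, this follows by completing the square.
The coefficients are polynomials in the data, so it holds in general. To obtain
the coefficient of $u^j$, truncate $A(u)$ and $\gamma(u)$ after $u^j$. The last
factor becomes a polynomial of degree at most $j|n|$, which we interpolate.
\end{proof}

\section{Contiguity relations}\label{sec:cont}
We put $h(n)=H(n;A,\gamma)/n!$ for $n\in\N^m$ and $h(n)=0$ for the other
$n\in\Z^m$. We consider the vector
$$
\mathbf h(n)=\bigl(h(n-e_S)\bigr)_{S\subset\{1,\dots,m\}}
$$
and express $\mathbf h(n+e_i)$ by $\mathbf h(n)$. If $i\in S$, the $S$-entry of
$\mathbf h(n+e_i)$ is already an entry of $\mathbf h(n)$. The other entries are
given as follows.

\begin{proposition}\label{prop:cont}
Let $i\notin S$. Suppose that numbers $c_s$ $(s\in S)$ satisfy
$A_{ij}=\sum_{s\in S}c_sA_{sj}$ for all $j\in S$. Then
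\begin{align*}
(n_i+1)h(n+e_i-e_S)
={}&\sum_{s\in S}c_sn_s\,h(n-e_{S-\{s\}})
+\Bigl(\gamma_i-\sum_{s\in S}c_s\gamma_s\Bigr)h(n-e_S)\\
&+\sum_{j\notin S}\Bigl(A_{ij}-\sum_{s\in S}c_sA_{sj}\Bigr)h(n-e_{S\cup\{j\}}).
\end{align*}
\end{proposition}
\begin{proof}
The function $F$ in (\ref{eq:gen}) satisfies
$\partial_sF=(\gamma_s+\sum_jA_{sj}z_j)F$. In
$(\partial_i-\sum_{s\in S}c_s\partial_s)F$, the terms $z_jF$ with $j\in S$ cancel.
Compare the coefficients of $z^{n-e_S}$.
\end{proof}

\begin{exam}
For $m=2$, $\gamma=0$ and $A_{22}\ne0$, the choice $i=1$, $S=\{2\}$ gives
$$
(n_1+1)h(n_1+1,n_2-1)=\frac{A_{12}}{A_{22}}\,n_2\,h(n_1,n_2)
+\frac{\det A}{A_{22}}\,h(n_1-1,n_2-1).
$$
\end{exam}

\begin{theorem}\label{th:upper}
\begin{enumerate}
\item $H(n;A,\gamma)$ can be computed in time $O^*(2^m)$. If no principal minor of
$A$ vanishes, then $O((m^3+mN)2^m)$ arithmetic operations suffice.
\item $\per Y_{a,b}$ can be computed in time $O^*(\binom{k+l}k)$.
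\end{enumerate}
\end{theorem}
\begin{proof}
(1) Assume that no principal minor vanishes. For each $S$, the numbers $c_s$ exist,
and the coefficients in Proposition \ref{prop:cont} for all $i\notin S$ are found
in $O(m^3)$ operations. We start from $\mathbf h(0)$, whose only nonzero entry is
$h(0)=1$, and reach $\mathbf h(n)$ in $N$ steps of $O(m2^m)$ operations. The stored
numbers are values of $h$ and solutions of linear systems of size at most $m$, so
they have polynomial length. For general $A$, the polynomial $H(n;A+uI,\gamma)$ has
degree at most $N/2$ in $u$. We interpolate it at integers $u>\|A\|$, where no
principal minor vanishes.

(2) Take $A=\widehat Y$ and $\gamma=0$, and assume that no minor of $Y$ vanishes.
Write $S=S_1\sqcup S_2$, where $S_1$ consists of rows and $S_2$ of columns of $Y$.
We go from $0$ to $(a,b)$ by raising a column index and a row index alternately.
At a point $(a',b')$ of this path, the $S$-entry of $\mathbf h$ is zero unless
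$$
\#S_2-\#S_1=|b'|-|a'|\in\{0,1\}.
$$
So we store only $\binom{k+l}k$ or $\binom{k+l}{k+1}\le l\binom{k+l}k$ entries.
When a column index $i$ is raised, the new entries have $\#S_2=\#S_1+1$. The columns
of the $S_1\times S_2$ submatrix of $Y$ then span $\C^{S_1}$, so the required $c_s$
exist. When a row index is raised, the new entries have $\#S_1=\#S_2$, and the
submatrix is invertible, so they exist again.

For general $Y$, let $V=(i^j)_{1\le i\le k,\,1\le j\le l}$. Its minors are positive
integers, so every square submatrix has smallest singular value at least
$\|V\|^{-k}$. Hence no minor of $Y+uV$ vanishes for $u>\|Y\|\|V\|^k$. We interpolate
in $u$.
\end{proof}

Indices of small multiplicity can be removed more cheaply by the finite differences
of \cite{Kan,Bu}. The two methods are compatible.

\begin{theorem}\label{th:hybrid}
$H(n;A,\gamma)$ can be computed in time $O^*(\prod_i\min(2,\sqrt{n_i+1}))$.
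\end{theorem}
\begin{proof}
Group the indices with $n_i=1$ into pairs, and likewise those with $n_i=2$, leaving
at most two of them unpaired. Then $\xi^n=\xi^{n'}\prod_pq_p^{\eta_p}$, where $q_p$
is the product of the two variables in the $p$-th pair and $\eta_p\in\{1,2\}$.
We have
$$
\prod_pq_p^{\eta_p}=\frac1{|\eta|!}\sum_{0\le\lambda\le\eta}
(-1)^{|\eta|-|\lambda|}\binom\eta\lambda\Bigl(\sum_p\lambda_pq_p\Bigr)^{|\eta|}.
$$
The number of terms is the product of $\sqrt{n_i+1}$ over the paired indices. By
Lemma \ref{lem:quad} and Theorem \ref{th:upper}, each term costs $O^*(2^{m'})$, where
$m'\le\#\{i\mid n_i\ge3\}+2$ is the number of nonzero entries of $n'$.
\end{proof}

\section{Hypergeometric integrals and discrete measures}\label{sec:hyp}
In this section, $r\ge1$ and $s\ge2$ are fixed, and constants may depend on them.
For $t=(t_1,\dots,t_r)$ and an $r\times(s-1)$ matrix $x$, we put
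\begin{gather*}
L_0=1,\qquad L_i=t_i\quad(1\le i\le r),\\
L_{r+j}=1+\sum_ix_{ij}t_i\quad(1\le j<s),\qquad L_{r+s}=1+\sum_it_i.
\end{gather*}
For $a\in\N^s$, $b\in\N^r$ and $x$ with entries in $\N$, we call
$$
\chi_{a,b,x}(f)=[t^b]\Bigl(f\prod_{j=1}^sL_{r+j}^{a_j}\Bigr)\qquad(f\in\C[t])
$$
a \emph{coefficient functional}. Its \emph{height} is the largest entry of $a,b,x$.
By a \emph{measure} on a finite set $P\subset\Q^r$, we mean a functional
$\mu(f)=\sum_{p\in P}w_pf(p)$ with all $w_p\in\Q_{>0}$. Let $\mathcal W_{M,K}$ be the
space of polynomials over $\Q$ in $M$ copies $t^{(1)},\dots,t^{(M)}$ of $t$, of degree
at most $K$ in each copy. We always assume $K\ge2$ and $1\le M\le K$. Our aim is the
following.

\begin{theorem}\label{th:measure}
There is a measure $\mu$ on a set of $\binom{r+s}r$ points with the following property.
Given $M$ and $K$, we can find in time $K^{O(1)}$ coefficient functionals $\chi_i$ of
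height $K^{O(1)}$ and numbers $\lambda_i\in\Q$ such that
$$
\mu^{\otimes M}=\sum_i\lambda_i\,\chi_i^{\otimes M}\quad\text{on }\mathcal W_{M,K}.
$$
\end{theorem}

We first recall some facts. For a subset $J=\{j_0<\dots<j_r\}$ of $\{0,\dots,r+s\}$,
let $\Delta_J(x)$ be the determinant of the coefficients of $L_{j_0},\dots,L_{j_r}$ with
respect to $1,t_1,\dots,t_r$. Let $X$ be the set of $x$ where no $\Delta_J$ vanishes.
Let $J^1=\{0,\dots,r\},J^2,\dots,J^D$ be the sets with $0\in J$ and $r+s\notin J$, so
that $D=\binom{r+s-1}r$.

Take $\alpha=(\alpha_1,\dots,\alpha_{r+s})$ and $\alpha_0=-\sum_{j\ge1}\alpha_j$, none of
them an integer. The twisted homology groups of $U=\prod_{j\ge1}L_j^{\alpha_j}$ in degree
$r$ form a local system of rank $D$ on $X$. For real $x$, each bounded chamber, with a
branch of $U$, has a regularization. This is a twisted cycle, and integration over it
agrees with integration over the chamber when the latter converges \cite{AK}. For a
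twisted cycle $\Gamma$, let $\bF(\alpha;x)$ be the column vector with entries
$$
\int_\Gamma U\,\frac{\Delta_{J}\,dt}{\prod_{j\in J}L_j}\qquad(J=J^1,\dots,J^D).
$$
The intersection numbers of these logarithmic forms, divided by $(2\pi\sqrt{-1})^r$, are
\cite{Ma}
$$
I(J,J)=\frac{\sum_{j\in J}\alpha_j}{\prod_{j\in J}\alpha_j},\qquad
I(J,J')=\frac{(-1)^{p+q}}{\prod_{j\in J\cap J'}\alpha_j},
$$
where $J\ne J'$ and $J-\{j_p\}=J'-\{j'_q\}$. They are zero if $\#(J\cap J')<r$.

\begin{fact}[{\cite[\S\S 3--5]{GM}}]\label{fact:GM}
\begin{enumerate}
\item The matrix $G=(I(J^i,J^j))_{i,j}$ is invertible. The row vectors
$v_J=(I(J,J^1),\dots,I(J,J^D))G^{-1}$ satisfy $v_JG\,\tp v_{J'}=I(J,J')$. For $p\ne q$,
those with $p\in J$ and $q\notin J$ form a basis.
\item The map $\Gamma\mapsto\bF$ identifies the twisted homology group with the space of
local solutions of
$$
d\bF=\Bigl(\sum_JM_J\,d\log\Delta_J\Bigr)\bF,\qquad
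M_J=\Bigl(\prod_{j\in J}\alpha_j\Bigr)G\,\tp v_Jv_J.
$$
\item We have $\bF(\alpha+e_i;x)=U_i(\alpha;x)\bF(\alpha;x)$, where the entries of $U_i$ are
linear combinations of quotients $\Delta_J/\Delta_{J'}$ with coefficients depending only on
$\alpha$.
\end{enumerate}
\end{fact}
The formulas in \cite{GM} also involve $v_J(-\alpha)$. It equals $v_J(\alpha)$, since $v_J$
is homogeneous of degree $0$ in $\alpha$. We write $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{lem:irr}
Fix $M$. For $\alpha=\theta\mathbf 1$ with $\theta>0$ sufficiently small, the monodromy acts
irreducibly on the $M$-th symmetric power of the twisted homology group.
\end{lemma}
\begin{proof}
By homogeneity, $M_J=\theta N_J$ with $N_J$ independent of $\theta$. Let $\mathcal B$ be the
set of $J$ with $r+1\in J$ and $1\notin J$, and let $\mathfrak g$ be the complex Lie algebra
generated by the $N_J$ $(J\in\mathcal B)$.

We claim that $\mathfrak g=\mathfrak{gl}_D$. The sum $\sum_{j\in J}\alpha_j$ is $(r+1)\theta$ or
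$-s\theta$, so $N_J$ is a nonzero multiple of an idempotent $\pi$ of rank one. For
$Z\in\mathfrak g$, we have
$$
[\pi,Z]=\pi Z-Z\pi,\qquad[\pi,[\pi,Z]]=\pi Z+Z\pi-2\pi Z\pi,
$$
and $\pi Z\pi\in\C\pi$. Hence $\pi Z\in\mathfrak g$, and $\mathfrak g$ contains all products of
its generators. Any $J,J'\in\mathcal B$ are joined by a chain in $\mathcal B$ whose consecutive
members share $r$ elements. The product of the generators along the chain is a nonzero multiple
of $G\,\tp v_Jv_{J'}$. These matrices span $\mathfrak{gl}_D$ by Fact \ref{fact:GM} (1).

Each $\Delta_J$ is, up to sign, a minor of the matrix obtained by bordering $x$ with a row and a
column of ones. A generic $(r+1)\times s$ matrix is brought to this form by scaling rows and
columns, once its border entries are inverted. Its minors are distinct irreducible polynomials.
Therefore the nonconstant $\Delta_J$ are irreducible and pairwise nonproportional. They include
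those with $J\in\mathcal B$, whose submatrices contain $x_{11}$. So for $J\in\mathcal B$ there is a
loop in $X$ along which $\Delta_J$ has winding number $1$ and every other $\Delta_{J'}$ has winding
number $0$. By Fact \ref{fact:GM} (2), its monodromy matrix is
$$
T_J(\theta)=I+2\pi\sqrt{-1}\,\theta N_J+O(\theta^2).
$$
As $\theta\to0$, the operator $(\operatorname{Sym}^MT_J(\theta)-I)/(2\pi\sqrt{-1}\,\theta)$ tends to
the Lie algebra action of $N_J$ on $\operatorname{Sym}^M\C^D$. This space is irreducible under
$\mathfrak{gl}_D$, so by Burnside's theorem the limits generate its full endomorphism algebra.
Generating this algebra is an open condition, and the lemma follows.
\end{proof}

Next we connect coefficient functionals with integrals. Put
$\sigma=\alpha_1+\dots+\alpha_r+\alpha_{r+s}$ and $(c)_n=c(c+1)\cdots(c+n-1)$. We define linear
functionals by
$$
\beta_\alpha(t^n)=(-1)^{|n|}\frac{\prod_{i=1}^r(\alpha_i)_{n_i}}{(\sigma)_{|n|}},\qquad
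\Psi_{\alpha,x}(f)=\beta_\alpha\Bigl(f\prod_{j=1}^{s-1}L_{r+j}^{\alpha_{r+j}-1}\Bigr),
$$
where the product is expanded as a power series in $x$. These make sense whenever
$\sigma\notin\Z_{\le0}$.

\begin{lemma}\label{lem:series}
In each of the following cases, $\Psi_{\alpha,x}$ equals the stated functional up to a nonzero factor
depending only on $\alpha$.
\begin{enumerate}
\item If $\alpha=(-b,a+\mathbf 1)$ and $a_s\ge|b|$, the functional is $\chi_{a,b,x}$.
\item If $\alpha_1,\dots,\alpha_{r+s}>0$ and all $|x_{ij}|<1$, it is
$$
f\mapsto\int_\triangle f\prod_{i=1}^r(-t_i)^{\alpha_i-1}\prod_{j=1}^sL_{r+j}^{\alpha_{r+j}-1}\,dt,
$$
where $\triangle=\{t_1,\dots,t_r<0,\ L_{r+s}>0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to take $x=0$ and $f=t^n$, since the expansion in $x$ is finite in (1) and converges
uniformly on $\triangle$ in (2). Then (2) is Dirichlet's integral. In (1), the multinomial theorem
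gives
$$
\frac{[t^b]\,t^nL_{r+s}^{a_s}}{[t^b]\,L_{r+s}^{a_s}}
=\frac{\prod_ib_i(b_i-1)\cdots(b_i-n_i+1)}{(a_s-|b|+1)_{|n|}}=\beta_\alpha(t^n).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:zero}
There is a constant $c$ with the following property. If $W\in\mathcal W_{M,K}$ satisfies
$\chi^{\otimes M}(W)=0$ for all coefficient functionals of height at most $K^c$, then
$\Psi_{\theta\mathbf 1,x}^{\otimes M}(W)$ is the zero series for all $\theta>0$.
\end{lemma}
\begin{proof}
Put $\Phi(\alpha;x)=\Psi_{\alpha,x}^{\otimes M}(W)$. Its coefficients belong to $\Q(\alpha)$.
Independently of $M,K,W$, fix $\theta_0>0$ and a real matrix $x^0$ such that $\theta_0$ and the entries
of $x^0$ are algebraically independent over $\Q$. It is enough to show that
$g(u)=\Phi(\theta_0\mathbf 1;ux^0)$ is zero.

We first bound the order of $g$. Let $\alpha^0$ have first $r$ entries $\theta_0$ and last $s$ entries
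$\theta_0-1$. Take the regularization of $\triangle$ as the cycle, and put
$\mathbf f(u)=\bF(\alpha^0;ux^0)$. This vector is holomorphic at $u=0$, because the cycle is compact and
$L_{r+1},\dots,L_{r+s-1}$ do not vanish on it for small $u$. The polynomial
$\Pi(u)=\prod_J\Delta_J(ux^0)$ is not zero. By Fact \ref{fact:GM} (2), $\mathbf f$ satisfies a fixed
system of the form treated in Appendix \ref{app}.

By Lemma \ref{lem:series} (2), $\Psi_{\theta_0\mathbf 1,ux^0}(t^n)$ is a constant multiple of the first
entry of $\bF(\alpha^0+(n,0);ux^0)$. Let $|n|\le K$, and apply Fact \ref{fact:GM} (3) $|n|$ times. It
shows that $\Pi^K\Psi_{\theta_0\mathbf 1,ux^0}(t^n)$ is a linear form in $\mathbf f(u)$ whose coefficients
are polynomials in $u$ of degree $O(K)$. Thus $\Pi^{KM}g$ is a polynomial of degree $O(K^2)$ in $u$ and
$\mathbf f(u)$. By Proposition \ref{prop:order}, there is an integer $T=K^{O(1)}$, independent of $W$,
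such that $g=0$ or $\ord_0g\le T$.

It remains to show that the coefficient in $\Phi$ of every monomial in $x$ of degree at most $T$ is zero.
After multiplication by $((\sigma)_{K+T})^M$, such a coefficient is a polynomial in $\alpha$ of degree at
most $B=M(K+T)+T$. Consider the grid of $\alpha=(-b,a+\mathbf 1)$ on which
$$
b_1,\dots,b_r,\ a_1,\dots,a_{s-1},\ a_s-|b|\ \in\ \{0,\dots,B\}.
$$
For these $\alpha$, the series $\Phi(\alpha;x)$ is a polynomial of degree at most $MB$ in each $x_{ij}$.
Choose $c$ so that $K^c\ge\max(r+1,M)B$. By Lemma \ref{lem:series} (1) and the assumption, this polynomial
vanishes whenever all $x_{ij}\in\{0,\dots,MB\}$, so it is zero. Hence each of our polynomials in $\alpha$
vanishes on the grid, and is zero as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:measure}]
Fix a rational $x^*\in X$ with all $|x^*_{ij}|<1$. The hyperplanes $L_1=0,\dots,L_{r+s}=0$ are in general
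position. Let $P$ be the set of their $\binom{r+s}r$ vertices, and let $\Omega$ be the union of the bounded
chambers. We define
$$
\mu(f)=\lim_{\theta\to+0}\theta^r\int_\Omega f\prod_{j=1}^{r+s}|L_j|^{\theta-1}\,dt.
$$
To evaluate the limit, use a partition of unity. A small neighborhood of a point on exactly $i<r$
hyperplanes contributes $O(\theta^{r-i})$. Near $p\in P$, take the $r$ forms vanishing at $p$ as
coordinates, with Jacobian $\delta_p$. Since $\theta u^{\theta-1}du$ on $[0,1]$ tends to the point mass at
$0$, we obtain
$$
\mu(f)=\sum_{p\in P}w_pf(p),\qquad
w_p=\frac{\#\{\text{bounded chambers with vertex }p\}}{|\delta_p|\prod_{L_j(p)\ne0}|L_j(p)|}.
$$
The hyperplanes through $p$ and any further one bound a simplex with vertex $p$. So $w_p\in\Q_{>0}$.

Let $W$ satisfy the assumption of Lemma \ref{lem:zero}. We show that $\mu^{\otimes M}(W)=0$. Take
$\alpha=\theta\mathbf 1$ with $\theta$ as in Lemma \ref{lem:irr}, and put
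$$
\psi_\Gamma(f)=\int_\Gamma\frac{Uf\,dt}{L_1\cdots L_{r+s}}.
$$
The number $\psi_\Gamma^{\otimes M}(W)$ is the value at $\Gamma^M$ of a linear form on the $M$-th symmetric
power of the twisted homology group. Let $\Gamma_0$ be the regularization of $\triangle$; its class is
nonzero since $\psi_{\Gamma_0}(1)\ne0$ at $x^*$. By Lemmas \ref{lem:series} (2) and \ref{lem:zero},
$\psi_{\Gamma_0}^{\otimes M}(W)$ vanishes near $x^*$. By analytic continuation,
$\psi_\Gamma^{\otimes M}(W)=0$ at $x^*$ for all $\Gamma$ in the monodromy orbit of $\Gamma_0$. By Lemma
\ref{lem:irr}, the same holds for every $\Gamma$. A suitable linear combination of the regularized bounded
chambers gives $\psi_\Gamma(f)=\int_\Omega f\prod|L_j|^{\theta-1}dt$. Multiplying by $\theta^{rM}$ and
letting $\theta\to0$, we get $\mu^{\otimes M}(W)=0$.

Let $\chi_i$ be the $K^{O(1)}$ coefficient functionals of height at most $K^c$. We have shown that
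$\mu^{\otimes M}$ lies in the span of the $\chi_i^{\otimes M}$ in the dual of $\mathcal W_{M,K}$. Put
$\langle\phi,\phi'\rangle=\sum_{|n|\le K}\phi(t^n)\phi'(t^n)$. The induced form on the $M$-th tensor power is
positive definite. Hence the required $(\lambda_i)$ are exactly the solutions of
$$
\sum_i\lambda_i\langle\chi_i,\chi_j\rangle^M=\langle\mu,\chi_j\rangle^M\qquad\text{for all }j.
$$
This rational linear system can be written down and solved in time $K^{O(1)}$.
\end{proof}

\section{Reductions from satisfiability}\label{sec:sat}
Fix a measure $\mu$ on $P\subset\Q^r$ and an integer $\kappa\ge1$ with $\#P\ge2^\kappa$. For a formula with
$\nu$ variables, we put $M=\lceil\nu/\kappa\rceil$. A \emph{query} is a number
\begin{equation}\label{eq:query}
\mu^{\otimes M}(W),\qquad W=[y^b]\prod_j\ell_j^{\,n_j},
\end{equation}
where the $\ell_j$ are linear forms with integer coefficients in $t^{(1)},\dots,t^{(M)}$ and auxiliary
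variables $y$. We require that the numbers of forms and of auxiliary variables be $o(\nu)$, and that the
exponents and the bit lengths be $2^{o(\nu)}$.

\begin{proposition}\label{prop:sat}
The satisfiability of a CNF formula with $\nu$ variables and at most $\nu^2/\log^8\nu$ clauses can be decided
in time $2^{o(\nu)}$ with an oracle for queries.
\end{proposition}
\begin{proof}
\emph{Step 1: short clauses.} We use Schuler's branching \cite{Sc} with $w=\lceil\log^2\nu\rceil$. If a
clause has more than $w$ distinct variables, choose $w$ of its literals with distinct variables. Either
replace the clause by their disjunction, or set them all false. A path of this branching has at most
$\nu^2$ steps of the first kind and at most $\nu/w$ of the second. So there are at most
$(\nu^2+1)^{\nu/w}=2^{o(\nu)}$ leaves, and we may assume that all clauses have width at most $w$.

\emph{Step 2: packing the clauses into one integer.} Here we use Chinese remaindering, as in the dimension
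reduction of \cite{Ch}. Divide the variables into $M$ blocks of size at most $\kappa$. Through a fixed
surjection $P\to\{0,1\}^\kappa$, the points of $P^M$ encode all assignments. Fix an integral linear form $z$
that maps $P$ injectively into $\Z$, and put $z_v=z(t^{(v)})$. For a clause $C$, let
$$
g_C=\prod(z_v-z(p))^2,
$$
where the product is over the pairs $(v,p)$ such that the assignment encoded by $p$ on the block $v$ satisfies
a literal of $C$. On $P^M$, the value of $g_C$ is an integer between $0$ and some $B_0=2^{O(\log^2\nu)}$, and
it is zero exactly when $C$ is satisfied. Adding factors $1$, we write each $g_C$ as a product of $d$ affine
forms in $z_1,\dots,z_M$, where $d\ge3$ is odd and $d=O(\log^2\nu)$.

Repeating clauses if necessary, arrange them in a table $(C_{jk})$ with $R=\lceil\nu/\log^3\nu\rceil$ rows and
$\lceil\nu/\log^5\nu\rceil$ columns. Let $q_k$ be the least power of the $k$-th prime exceeding $RB_0$, and put
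$q=\prod_kq_k=2^{O(\nu/\log^3\nu)}$. Let $\lambda_{ji}$ be the affine form in $z_1,\dots,z_M$, with integer
coefficients in $[0,q)$, that is congruent modulo each $q_k$ to the $i$-th factor of $g_{C_{jk}}$. We put
$$
Q_j=\prod_{i=1}^d\lambda_{ji},\qquad Q=\sum_{j=1}^RQ_j.
$$
On $P^M$, we have $Q\equiv\sum_jg_{C_{jk}}\pmod{q_k}$, and the right-hand side lies in $[0,q_k)$. Therefore a
point encodes a satisfying assignment if and only if $q$ divides $Q$. Moreover, $|Q|\le B$ on $P^M$ for an
integer $B=2^{O(\nu/\log\nu)}$. By a Vandermonde system, the numbers $\mu^{\otimes M}(Q^e)$ for $0\le e\le2B$
determine the mass of each value of $Q$. Since the weights of $\mu$ are positive, they decide satisfiability.

\emph{Step 3: from $Q$ to a cubic.} Introduce variables $y_{ji},y'_{ji}$ with $i\in\Z/d\Z$. For
$a,a',u\in\N$, put
$$
h_{j1}=y_{j2}+u\lambda_{j1}y_{j1},\qquad h_{ji}=y_{j,i+1}+\lambda_{ji}y_{ji}\quad(i\ne1),
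$$
and let $a_1=a'$ and $a_i=a$ for $i\ne1$. If the second summand of $h_{ji}$ is chosen $n_i$ times in the
expansion of $\prod_ih_{ji}^{a_i}$, then $y_{ji}$ has exponent $a_{i-1}+n_i-n_{i-1}$. Thus
$$
Z:=\Bigl[\prod_{j,i}y_{ji}^{a_{i-1}}\Bigr]\prod_{j,i}h_{ji}^{a_i}
=\prod_{j=1}^R\sum_{n\ge0}\binom an^{d-1}\binom{a'}n(uQ_j)^n.
$$
The coefficient $[u^e]Z$ is a polynomial in $(a,a')$ of degree at most $de$. At $a=-1$, we have
$\binom an^{d-1}=1$, and its coefficient of $(a')^e$ is $Q^e/e!$. By interpolation, first in $u$ and then in
$(a,a')$, we express $Q^e$ as a linear combination of polynomials $Z$. Each $Z$ is in turn a known multiple of
one coefficient, with respect to $y$ and $y'$, of $T^f$, where
$$
T=\sum_{j,i}y'_{ji}h_{ji},\qquad f=R\sum_ia_i.
$$

\emph{Step 4: from the cubic to linear forms.} The polynomial $T$ is a sum of $2Rd$ products of three affine
forms, one of which may be $1$. We have
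$$
24\,\xi_1\xi_2\xi_3=\sum(\pm\xi_1\pm\xi_2\pm\xi_3)^3,
$$
where the sum is over the four choices of signs with product $1$. So $24T=\sum_{j=1}^{8Rd}\eta_j^3$ with
integral affine forms $\eta_j$. Consider
\begin{equation}\label{eq:prod}
\prod_{j=1}^{8Rd}(1+v\eta_j)^{c_1}(1+2v\eta_j)^{c_2}(1+3v\eta_j)^{c_3}.
\end{equation}
Its coefficient of $v^{3f}$ is a polynomial in $(c_1,c_2,c_3)$ of degree at most $3f$. At
$(c_1,c_2,c_3)=(3\tau,-3\tau,\tau)$, the series (\ref{eq:prod}) is $\exp\bigl(\tau(48Tv^3+O(v^4))\bigr)$. Its
coefficient of $\tau^fv^{3f}$ is $(48T)^f/f!$. By interpolation, $T^f$ is therefore a linear combination of
products (\ref{eq:prod}) with $v,c_1,c_2,c_3\in\N$. Finally, make their factors homogeneous by one more
variable $y_0$, and sum the coefficients of all powers of $y_0$.

We have expressed $\mu^{\otimes M}(Q^e)$ by numbers (\ref{eq:query}) with $24Rd$ forms and $2Rd+1$ auxiliary
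variables, and $Rd=O(\nu/\log\nu)$. We used a bounded number of interpolations, each in at most three
variables. Hence all exponents and bit lengths, and the running time, are polynomial in $B$ and $\nu$.
\end{proof}

In the rest of the paper, we let $0<\ep<1$.

\begin{theorem}\label{th:haf}
If $H(n;A,0)$ can be computed for integer matrices $A$ in time $O^*(2^{(1-\ep)m})$, then {\rm (H)} is false.
\end{theorem}
\begin{proof}
Take $r=\kappa=1$ and $\mu(f)=(f(1)+f(-1))/2$, so that $M=\nu$. The polynomial $W$ in (\ref{eq:query}) is
homogeneous in $t^{(1)},\dots,t^{(\nu)}$. We may assume that its degree is an even number $2d$, since otherwise
the query is zero.

Add a variable $\bar y_i$ for each $y_i$. Let $E$ be the functional $E_{A,0}$ in $(t,y,\bar y)$ with
$A=I\oplus\bigl(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\bigr)$. Then $E(y^{b'}\bar y^b)$ is $b!$ if $b'=b$,
and zero otherwise. In one variable $t$, the odd moments vanish and
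$$
E(t^{2\tau+2i})=(2\tau-1)!!\,(2\tau+1)(2\tau+3)\cdots(2\tau+2i-1).
$$
It follows that
$$
E\Bigl(\prod_{v=1}^\nu(t^{(v)})^{2\tau}\cdot\bar y^b\prod_j\ell_j^{\,n_j}\Bigr)
=b!\,((2\tau-1)!!)^\nu\,p(\tau),
$$
where $p$ is a polynomial of degree at most $d$ and $[\tau^d]p=2^d\mu^{\otimes\nu}(W)$. By Fact
\ref{fact:basic} (2), the left-hand side is an integer instance of $H$ with $m=\nu+o(\nu)$. For
$0\le\tau\le d$, it has $N=2^{o(\nu)}$. So Proposition \ref{prop:sat} decides satisfiability in time
$2^{(1-\ep)\nu+o(\nu)}$.
\end{proof}

\begin{theorem}\label{th:per}
Fix positive integers $k_0,l_0$. If $\per Y_{a,b}$ can be computed in time $O^*(\binom{k+l}k^{1-\ep})$ for
integer $k\times l$ matrices $Y$ with $k:l=k_0:l_0$, then {\rm (H)} is false.
\end{theorem}
\begin{proof}
Put $\omega=\log_2\bigl((k_0+l_0)^{k_0+l_0}k_0^{-k_0}l_0^{-l_0}\bigr)$. Then $\binom{(k_0+l_0)g}{k_0g}$ is at
most $2^{\omega g}$, and equals $2^{\omega g-o(g)}$ as $g\to\infty$. Fix $g\ge2$ so large that $s=k_0g$ and
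$r=l_0g$ satisfy
$$
\kappa:=\Bigl\lfloor\log_2\binom{r+s}r\Bigr\rfloor\ge(1-\ep/2)\,\omega g.
$$
We use Proposition \ref{prop:sat} with the measure of Theorem \ref{th:measure}. A query has
$W\in\mathcal W_{M,K}$ for some $K=2^{o(\nu)}$ with $K\ge M$. So it is a linear combination of $2^{o(\nu)}$
numbers $\chi_i^{\otimes M}(W)$, where $\chi_i$ has height $2^{o(\nu)}$.

By definition, $\chi_i^{\otimes M}(W)$ is one coefficient of a product of powers of $sM+o(\nu)$ integral affine
forms in $rM+o(\nu)$ variables, and the total degree is $2^{o(\nu)}$. Homogenize with one more variable. By Fact
\ref{fact:basic} (3), this coefficient is zero for reasons of degree, or is a permanent divided by known
factorials. After adding rows and columns of multiplicity zero, its matrix has size $k_0u\times l_0u$ with
$u=gM+o(\nu)$. The total time is at most
$$
2^{(1-\ep)\omega g\nu/\kappa+o(\nu)}\le2^{(1-\ep/2)\nu+o(\nu)},
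$$
since $1-\ep\le(1-\ep/2)^2$.
\end{proof}

\begin{remark}\label{rem:positive}
Both theorems remain true for matrices with positive entries: add a large integer $u$ to every entry and
interpolate in $u$. Thus, under (H), the rank of the system used in \cite{GM,TGKT} gives the exact exponential
rate for the normalizing constant of $k\times l$ contingency tables, for every fixed ratio $k:l$.
\end{remark}

\section{Boson sampling}\label{sec:optics}
We represent a pure state of $m$ modes by an entire function $F(z)=\sum f_nz^n$ with finite norm
$$
\|F\|^2=\sum_nn!\,|f_n|^2=\pi^{-m}\int_{\C^m}|F(w)|^2e^{-|w|^2}\,dw.
$$
Photon counting returns $n$ with probability $\Pr(n)=n!\,|f_n|^2/\|F\|^2$. We consider two families.
\begin{itemize}
\item A \emph{Gaussian state} is the function (\ref{eq:gen}) with $\|A\|<1$. Here
$\Pr(n)/\Pr(0)=|H(n;A,\gamma)|^2/n!$.
\item The \emph{Fock input} $b\in\N^m$, sent through a unitary matrix $U$, gives
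$F=\prod_j(\sum_iU_{ij}z_i)^{b_j}$. Here $\Pr(n)=|\per U_{n,b}|^2/(n!\,b!)$.
\end{itemize}

For sampling, we count operations on real numbers, and allow elementary functions and uniform random numbers at
unit cost. We use the chain rule of Quesada et al.\ \cite{Qu} in the following form.

\begin{algorithm}\label{algo}~
\begin{itemize}
\item[Input:] a state $F$ in one of the two families.
\item[Output:] a sample $n$ from $\Pr$.
\end{itemize}
\begin{enumerate}
\item Draw $w\in\C^m$ with density proportional to $|F(w)|^2e^{-|w|^2}$.
\item For $i$ from $1$ to $m$, form the function of one variable
$$
F_i(t)=[z_1^{n_1}\cdots z_{i-1}^{n_{i-1}}]\,F(z_1,\dots,z_{i-1},t,w_{i+1},\dots,w_m),
$$
and draw $n_i$ with probability $n_i!\,|[t^{n_i}]F_i|^2/\|F_i\|^2$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:sampling}
Algorithm \ref{algo} samples exactly from $\Pr$. If it returns $n$, with $N=|n|$, its number of operations is
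\begin{enumerate}
\item $O^*(\prod_i\min(2,\sqrt{n_i+1}))$ for a Gaussian state;
\item $O^*(\binom{k+l}k)$ for a Fock input $b$, where $k$ and $l$ are the numbers of nonzero entries of $n$ and $b$.
\end{enumerate}
In particular, it is polynomial in $N$ when $m=O(\log N)$.
\end{theorem}
\begin{proof}
After the $i$-th round, $(n_1,\dots,n_i,w_{i+1},\dots,w_m)$ has density
$$
\frac{n_1!\cdots n_i!}{\pi^{m-i}\|F\|^2}\,
\bigl|[z_1^{n_1}\cdots z_i^{n_i}]F(z_1,\dots,z_i,w_{i+1},\dots,w_m)\bigr|^2\,e^{-\sum_{j>i}|w_j|^2}.
$$
This follows by induction: integration over $w_i$ produces $\|F_i\|^2$, which cancels the denominator in Step 2.
The case $i=m$ proves correctness.

(1) Step 1 draws a normal vector. Up to a constant factor,
$$
F_i(t)=p(t)\exp\Bigl(\frac12A_{ii}t^2+\Bigl(\gamma_i+\sum_{j>i}A_{ij}w_j\Bigr)t\Bigr),
$$
where $p(t)=H((n_1,\dots,n_{i-1});A',\gamma'(t))$. Here $A'$ is the leading block of $A$, and
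$\gamma'_s(t)=\gamma_s+A_{si}t+\sum_{j>i}A_{sj}w_j$. The polynomial $p$ has degree at most $N$, and we interpolate
it by Theorem \ref{th:hybrid}. Then $\|F_i\|^2$ is obtained in polynomial time from the moments of a bivariate
normal law. We draw $n_i$ by accumulating probabilities until their sum exceeds a uniform random number, which
needs only the first $n_i+1$ coefficients of $F_i$.

(2) In Step 1, the entries $\zeta_j$ of $\tp\, Uw$ are independent, with uniform arguments, and $|\zeta_j|^2$ has
the gamma law of shape $b_j+1$. Since $F$ is homogeneous, Fact \ref{fact:basic} (3) shows that $F_i(t)$ is a
permanent divided by known factorials. Its columns have multiplicities $b$. Its rows are the rows $U_s$ $(s<i)$
of $U$ with multiplicities $n_s$, and $tU_i+\sum_{j>i}w_jU_j$ with multiplicity $N-\sum_{s<i}n_s$. There are at most
$k+1$ distinct rows, so we can interpolate $F_i$ by Theorem \ref{th:upper} (2).
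\end{proof}

\begin{remark}
A mixed Gaussian state is a Gaussian mixture of displaced pure Gaussian states; see \cite{Qu,Bu}. Hence (1) also
holds in the presence of losses.
\end{remark}

\begin{theorem}\label{th:optics}
The ratio $\Pr(n)/\Pr(0)$ for a Gaussian state can be computed exactly in time $O^*(2^m)$, and the probability
$\Pr(n)$ for a Fock input in time $O^*(4^m)$. Under {\rm (H)}, neither base can be lowered.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem \ref{th:upper}. A matrix $A$ with positive entries can be scaled so that
$\|A\|<1$, and $H(n;A,0)\ge0$ is then determined by $\Pr(n)/\Pr(0)$. So the Gaussian case follows from Remark
\ref{rem:positive}.

For Fock inputs, we reduce $\per Y_{a,b}$, for an integer $k\times k$ matrix $Y$, to probabilities with $m=k+1$.
This suffices by Theorem \ref{th:per} with $k_0=l_0=1$. By interpolation along $Y+uI$, we may assume $\det Y\ne0$.
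Extend $a$ and $b$ by a zero entry. For an $m\times m$ matrix $B$ with cofactor matrix $\widetilde B$, put
$$
\Theta(B)=\per B_{a,b}\cdot\per\widetilde B_{a,b}.
$$
This polynomial is homogeneous of degree $mN$. For unitary $U$, we have $\widetilde U=(\det U)\overline U$, so
$\Theta(U)=(\det U)^N|\per U_{a,b}|^2$ is given by a probability.

Let $B$ be obtained by bordering $Y$ so that all row and column sums vanish. All its cofactors equal $\det Y$, and
hence
$$
\Theta(B)=N!\,(\det Y)^N\per Y_{a,b}.
$$
To compute $\Theta(B)$, we interpolate along a Cayley path, as in \cite{Mo}. Scale $B$ so that $\|B\|<1$, and put
$$
C=(I-B)(I+B)^{-1},\qquad C(u)=\frac{C-\tp C}2+u\,\frac{C+\tp C}2.
$$
The matrix $U(u)=(I-C(u))(I+C(u))^{-1}$ is unitary for $u\in\sqrt{-1}\,\Z$, and $U(1)=B$. Since
$\det(I+C(u))^{mN}\Theta(U(u))$ is a polynomial in $u$ of degree at most $m^2N$, we recover $\Theta(B)$ from
$m^2N+1$ probabilities.
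\end{proof}

\begin{exam}
Suppose that $30$ detectors each register $100$ photons from a pure Gaussian state. The sieve of \cite{Bu} has at
least $101^{15}>10^{30}$ terms for this amplitude. If no principal minor of $A$ vanishes, Theorem \ref{th:upper}
obtains it from $3000$ sparse linear maps on vectors of length $2^{30}\approx10^9$. This compares operation counts
in exact arithmetic; we make no claim about stability in floating point.
\end{exam}

\appendix
\section{Order of vanishing}\label{app}
The following is a special case of the multiplicity estimate of Bertrand and Beukers \cite{BB}. We include its
proof for completeness.

\begin{proposition}\label{prop:order}
Let $\Sigma\subset\C$ be a finite set containing $0$, and let $A_p$ $(p\in\Sigma)$ be constant $D\times D$ matrices.
Let $\mathbf f$ be a solution of
$$
\mathbf f'(u)=\sum_{p\in\Sigma}\frac{A_p}{u-p}\,\mathbf f(u)
$$
that is holomorphic at $0$. There is a constant $c$ such that, for every $K\ge2$ and every polynomial $P$ of degree
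at most $K$, the function $g=P(u,\mathbf f(u))$ is zero or satisfies $\ord_0g\le K^c$.
\end{proposition}
\begin{proof}
Let $V$ be the span of the functions $P(u,\mathbf y(u))$, where $\mathbf y$ runs over the solutions near a regular
point. It is stable under analytic continuation. Its dimension $d$ is at most $(K+1)^D$, because these functions are
polynomials of degree at most $K$ in the initial value of $\mathbf y$.

All singularities of the system are regular. So there is $c_1\ge1$ such that, in sectors, the solutions are
$O(|u-p|^{-c_1})$ at $p\in\Sigma$ and $O(|u|^{c_1})$ at infinity. By Cauchy's estimate, the $i$-th derivative of an
element of $V$ is $O(|u-p|^{-c_1K-i})$ at $p$ and $O(|u|^{c_1K})$ at infinity.

Suppose $g\ne0$, and extend it to a basis of $V$. The Wronskian of this basis is nonzero, has moderate growth, and
is multiplied by a constant along each loop. Hence it equals $w(u)\prod_{p\in\Sigma}(u-p)^{\rho_p}$, where $w$ is a
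polynomial with no zero in $\Sigma$. With $B=c_1Kd+d^2$, the above estimates give
$$
\operatorname{Re}\rho_p\ge-B,\qquad\operatorname{Re}\rho_0\ge\ord_0g-B,\qquad
\sum_{p\in\Sigma}\operatorname{Re}\rho_p\le B.
$$
Therefore $\ord_0g\le(\#\Sigma+1)B$.
\end{proof}

\end{document}
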